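\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
\LARGE{\bf Moments of unbalanced P\'olya processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We remove the balance hypothesis from the ${\rm L}^p$ asymptotics of P\'olya processes. For a process with a simple dominant root, large or small, irreducible or not, we compute a critical order $p_*\in(0,\infty]$. Below $p_*$, the normalized moments converge as they do in the balanced case. Above $p_*$ they diverge, and we find their growth exponent. A criterion on the replacement rules tells exactly when $p_*=\infty$, and every irreducible urn satisfies it. This answers a question of Janson and Pouyanne.

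\begin{center}{\bf R\'esum\'e}\end{center}
Nous \'etendons aux processus de P\'olya non \'equilibr\'es l'asymptotique dans ${\rm L}^p$ connue dans le cas \'equilibr\'e. Lorsque la racine dominante est simple, nous calculons l'ordre critique qui s\'epare les moments convergents des moments divergents. Cet ordre est infini pour toute urne irr\'eductible.

\tableofcontents

\section{Introduction}\label{intro}

An urn holds balls of $s$ colours. At each step one ball is drawn, with probability proportional to a weight attached to its colour, and the content of the urn is modified by a rule that depends on this colour. The urn is \emph{balanced} when every step adds the same total weight. The total weight is then deterministic, and the expectation of any polynomial in the composition obeys a closed linear recursion. Without balance this recursion is lost. The present article shows what becomes of the moments in that case.

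Let $V=\R^s$, with canonical basis $(e_k)$, coordinate forms $(l_k)$ and Euclidean norm $|\cdot|$.

\begin{Def}\label{defi}
Take activities $a_1,\dots,a_s\geq0$, a vector $X_1$ with nonnegative coordinates and random vectors $w_1,\dots,w_s$ of $V$. Put $a=\sum_ka_kl_k$ and assume the following.

\noindent i- (tenability) Almost surely, $l_j(w_k)\geq0$ for $j\neq k$. For each $k$, either $l_k(w_k)\geq0$ almost surely, or there is $d_k>0$ such that, almost surely, $l_k(w_k)\geq-d_k$ and $l_k(X_1),l_k(w_1),\dots,l_k(w_s)\in d_k\Z$.

\noindent ii- (discreteness) Each $l_j(w_k)$ has finitely many possible values in any bounded interval.

\noindent iii- (integrability) There is a real $q\geq2$ such that $E|w_k|^q<\infty$ for all $k$.

\noindent The associated {\bf P\'olya process} is the Markov chain $(X_n)_{n\geq1}$ that, from $X_n$, draws colour $k$ with probability $a_kl_k(X_n)/a(X_n)$ and adds an independent copy of $w_k$. It stays put if $a(X_n)=0$.
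\end{Def}

Conditions ii and iii are automatic for deterministic increments, and ii is automatic for integer-valued ones. The processes of Pouyanne \cite{Pou} are those with $a_k=1$, deterministic $w_k$, and the balance condition $a(w_k)=1$.

Normalize the dominant eigenvalue of the mean replacement matrix to $1$, suppose that it is simple, and let $\sigma_2$ be the largest real part of the other eigenvalues. The process is \emph{small} if $\sigma_2\leq1/2$ and \emph{large} otherwise. Under irreducibility-type assumptions, limit theorems are known without balance: the fluctuations are Gaussian for small processes, and have almost sure asymptotics for large ones (Athreya and Karlin \cite{AK}, Janson \cite{J04}; see also \cite{LP,Zh}). These results give no information on moments.

For balanced large processes, the main theorems of \cite{Pou} give an expansion of $X_n$ that holds almost surely and in every ${\rm L}^p$. Moment convergence for balanced small processes was obtained by Janson and Pouyanne \cite{JP}, and Janson \cite{J20,J25} gave more general versions. The unbalanced case is posed as an open problem in \cite{JP}, \cite[Problem 1.1]{J20} and \cite[Problem 1.1]{J25}.

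The closest work is that of Desmarais \cite{Des}, on urns that are \emph{balanced in expectation}, meaning that $Ea(w_k)$ is the same for all colours of positive activity. He proves moment bounds for them, which lose a factor $\sqrt{\log n}$ when $\sigma_2=1/2$, and moment convergence when $\sigma_2<1/2$. For deterministic increments his hypothesis is balance itself. In the other direction, some unbalanced diagonal urns have limit laws with infinite moments (\cite{J06}, \cite[Example 14.2]{J24}).

We assume no form of balance. Here is a simplified version of the results, with $\rho=\max(\sigma_2,1/2)$.

\vskip5pt\noindent{\bf Moments of P\'olya processes.}
{\it Suppose that the increments have moments of all orders, and condition on survival. There are a vector $v$ and an exponent $\gamma\in(0,\infty]$, given by~\eqref{gamma}, such that for every $p>0$,
$$E|X_n-nv|^p=O\big(n^{\max(p\rho,\,p-\gamma)+o(1)}\big).$$
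If $p<p_*=\gamma/(1-\rho)$, the Gaussian limit of a small process holds with convergence of the moments of order $p$, and the expansion of a large process holds in ${\rm L}^p$. If $p>p_*$, both statements fail and $E|X_n-nv|^p=n^{p-\gamma+o(1)}$. For irreducible processes, $p_*=\infty$.}
\vskip5pt

The exponent $\gamma$ measures a single obstruction. The colours that feed the dominant root may remain scarce for a long time, while a group of colours that does not feed it multiplies and takes up the draws. We call a state from which this can happen a \emph{trap}. The cost of such a delay is only polynomial in $n$, and in general it depends on $X_1$.

The proof has two steps. The first shows that the probability of a macroscopic deviation from $nv$ has exponent $\gamma$. It uses the embedding in continuous time of \cite{AK} and the action of the transition operator of \cite{Pou} on non-polynomial powers of the dominant eigenform. The second step linearizes the recursion, as is usual in stochastic approximation \cite{LP,Zh}, and bounds the linear part as in \cite{J25}. The nonlinear part is dominated, path by path, by a power of the last time at which the deviation is large. Two classical ideas enter the first step: Kingman's decay parameter \cite{Kin}, and the principle that a branching process is most cheaply kept small by holding it back at the start (see \cite{MO}).

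Section~\ref{prelim} defines traps and the exponent $\gamma$, and Section~\ref{results} states the theorems. Section~\ref{phi} contains the estimates drawn from the transition operator. The theorems are proved in Sections~\ref{mom} and~\ref{lim}. Section~\ref{ex} gives examples and lists the cases left open.

\section{Preliminaries, notations and definitions}\label{prelim}

The letters $c,C$ denote positive constants that may change from line to line and never depend on $n$ or $t$. We write $t^H=\exp(H\log t)$.

\subsection{Roots and normalization}

The \emph{replacement endomorphism} is $A(x)=\sum_ka_kl_k(x)Ew_k$, and its eigenvalues are the \emph{roots}. Its off-diagonal entries are nonnegative. By Perron--Frobenius theory, there is a real root $\lambda_1$ exceeding the real parts of the other roots, with a nonnegative eigenvector $v$ and a nonnegative eigenform $u$. Throughout the article we assume that
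\begin{center}
\emph{$\lambda_1$ is positive and algebraically simple, and $u(X_1)>0$.}
\end{center}
Multiplying all activities by a constant does not change the process. We can therefore normalize so that $\lambda_1=1$ and $a(v)=u(v)=1$.

Let $\sigma_2<1$ be the largest real part of the other roots, and $\rho=\max(\sigma_2,1/2)$. If $\sigma_2\geq1/2$, let $\nu+1$ be the largest size of a Jordan block of $A$ whose root has real part $\sigma_2$. Otherwise let $\nu=0$. For $n\geq2$, put
\begin{equation}\label{bn}
b_n=\begin{cases}n^{1/2}&\text{if }\sigma_2<1/2,\\
n^{1/2}\log^{\nu+1/2}n&\text{if }\sigma_2=1/2,\\
n^{\sigma_2}\log^\nu n&\text{if }\sigma_2>1/2,\end{cases}
\end{equation}
and $b_1=1$. The fluctuations are governed by the endomorphism
$$H(x)=A(x)-a(x)v.$$
It vanishes on $v$ and induces the same map as $A$ on $V/\R v$. So its eigenvalues are $0$ and the roots other than $1$, and the nonzero ones have the same Jordan blocks as for $A$. Hence
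\begin{equation}\label{tH}
\|t^H\|\leq C\varphi(t)\quad(t\geq1),\qquad\text{where }\varphi(t)=t^\rho(1+\log t)^\nu.
\end{equation}
If $\sigma_2<1/2$, we even have $\|t^H\|\leq Ct^{\sigma'}$ for some $\sigma'<1/2$. In all cases,
\begin{equation}\label{sumsq}
\sum_{k=1}^n\|(n/k)^H\|^2\leq Cb_n^2.
\end{equation}
The spectral projections of $H$ are denoted by $\Pi_\lambda$, and those of $A$ by $P_\lambda$.

\subsection{Dominant colours and continuous time}

A colour $k$ is \emph{dominant} if $u(e_k)>0$. Let $D$ be the set of dominant colours and $B$ its complement. For a set $I$ of colours, $x^I$ is the vector $x$ with its coordinates outside $I$ set to zero.

The identity $u\circ A=u$ reads $a_kEu(w_k)=u(e_k)$. Thus dominant colours have positive activity, and a draw in $B$ never adds a dominant colour. On nonnegative vectors, $u(x)$, $a(x^D)$ and $|x^D|$ are comparable. The \emph{survival event} is
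$$\cS=\{u(X_n)>0\text{ for all }n\}.$$
It has positive probability (see the proof of Lemma~\ref{slow}), and it is almost sure when no dominant colour is subject to subtraction. We write $P_\cS$ and $E_\cS$ for conditional probability and expectation given $\cS$.

Let $X(t)$ be the Markov process in which colour $k$ is drawn at rate $a_kl_k(X(t))$. Its generator is the \emph{transition operator}
$$\Phi f(x)=\sum_ka_kl_k(x)\,E\big[f(x+w_k)-f(x)\big].$$
It does not explode, and the states seen at its successive draws form the chain $(X_n)$. It can be started from any \emph{admissible} vector, that is, any nonnegative $x$ satisfying the lattice conditions imposed on $X_1$. We then write $P_x$ and $E_x$. Since the rates are linear, the sum of independent copies started from $x'$ and $x''$ is a copy started from $x'+x''$. This is the \emph{branching property}.

Let $N(t)$ be the number of draws up to time $t$, and put
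$$U(t)=X(t)^D,\qquad Y(t)=X(t)-N(t)v,\qquad Y_n=X_n-nv.$$
The process $U$ is Markov on its own and is absorbed at $0$. We have $E_xu(U(t))=e^tu(x)$.

\subsection{Traps and critical order}

A vector $x$ is \emph{accessible} if $P(X_n=x)>0$ for some $n$. Define
$$\cU=\{x^D:\ x\text{ accessible},\ u(x)>0\}$$
and, for $j\in B$,
$$\cU_j=\{x^D:\ x\text{ accessible},\ u(x)>0,\ l_j(x)>0\}.$$
By conditions i and ii, these sets have finitely many points in any bounded region. Dominant draws never remove a colour of $B$, so $U$ can leave any one of these sets only by jumping to $0$.

For $z\in\cU$, the jump rate of $U$ at $z$ is
$$\chi(z)=\sum_{k\in D}a_kl_k(z)P(w_k^D\neq0)>0.$$
The function $t\mapsto P_z(U(t)=z)$ is supermultiplicative and at least $e^{-\chi(z)t}$. By Fekete's lemma, the \emph{decay parameter}
\begin{equation}\label{kappa}
\kappa(z)=-\lim_{t\to\infty}\frac1t\log P_z(U(t)=z)\in[0,\chi(z)]
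\end{equation}
exists, and $P_z(U(t)=z)\leq e^{-\kappa(z)t}$ for all $t$. When no dominant colour is subject to subtraction, $U$ is nondecreasing and $\kappa=\chi$.

For $j\in B$, let $V_j$ be the smallest $A$-stable coordinate subspace containing $e_j$. It is spanned by the colours that descend from $j$. Let $\mu_j$ be the maximum of $0$ and the real parts of the eigenvalues of $A$ on $V_j$. Since $V_j\subset\ker u$, we have $0\leq\mu_j\leq\rho$.

\begin{Def}
A {\bf trap} is an accessible vector $x$ such that $u(x)>0$ and $l_j(x)>0$ for some $j\in B$ with $\mu_j>0$. With the convention $\inf\emptyset=\infty$, put $\beta_j=\inf_{z\in\cU_j}\kappa(z)$ and
\begin{equation}\label{gamma}
\gamma=\inf_{j\in B,\ \mu_j>0}\ \beta_j\,\frac{1-\mu_j}{\mu_j},\qquad p_*=\frac\gamma{1-\rho}.
\end{equation}
We call $p_*$ the {\bf critical order} of the process.
\end{Def}

Thus $p_*=\infty$ if and only if there is no trap. Lemma~\ref{slow} shows that $p_*>0$.

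\section{Main results}\label{results}

All statements concern a process as in Definition~\ref{defi}, under the assumptions and normalization of Section~\ref{prelim}.

\begin{Th}{\bf(Moments and critical order)}\label{moments}

1- If $0<p<\min(p_*,q)$, the variables $|X_n-nv|^p/b_n^p$ are uniformly integrable under $P_\cS$.

2- If $p_*\leq p\leq q$, then $E_\cS|X_n-nv|^p=n^{p-\gamma+o(1)}$. In particular, when $p_*<p\leq q$, the ratio $E_\cS|X_n-nv|^p/b_n^p$ tends to infinity as a positive power of $n$.
\end{Th}

\begin{Cor}\label{cor}
Suppose that the increments have moments of all orders. Then $(X_n-nv)/b_n$ is bounded in every ${\rm L}^p(P_\cS)$ if and only if there is no trap. There is no trap if the process is irreducible, balanced, or balanced in expectation.
\end{Cor}

The equivalence is immediate from Theorem~\ref{moments}. An irreducible process has $B=\emptyset$. If the process is balanced in expectation, then $a\circ A$ is a multiple of $a$, and evaluation at $v$ shows that $a=u$. So $B$ consists of the colours of zero activity, for which $\mu_j=0$.

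For the next statement, view vectors as columns and put
$$\Gamma=\sum_ka_kl_k(v)E(w_kw_k^{\sf T})-vv^{\sf T}.$$

\begin{Th}{\bf(Asymptotics of small processes)}\label{small}
Suppose that $\sigma_2\leq1/2$. Under $P_\cS$, the vector $(X_n-nv)/b_n$ converges in law to the centered Gaussian law with covariance matrix
$$\Sigma=\begin{cases}\displaystyle\int_0^\infty e^{-t}e^{tH}\Gamma e^{tH^{\sf T}}dt&\text{if }\sigma_2<1/2,\\[3mm]
\displaystyle\frac1{(2\nu+1)\,\nu!^2}\sum_{\Re\lambda=1/2}(H-\lambda)^\nu\Pi_\lambda\,\Gamma\,\big((H-\lambda)^\nu\Pi_\lambda\big)^*&\text{if }\sigma_2=1/2.\end{cases}$$
All mixed and absolute moments of order less than $\min(p_*,q)$ converge.
\end{Th}

\begin{Th}{\bf(Asymptotics of large processes)}\label{large}
Suppose that $\sigma_2>1/2$. For the roots $\lambda$ with $\Re\lambda=\sigma_2$, there are random vectors $W_\lambda\in\ker(H-\lambda)$ such that
\begin{equation}\label{expansion}
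X_n=nv+\frac{\log^\nu n}{\nu!}\sum_{\Re\lambda=\sigma_2}n^\lambda W_\lambda+o\big(n^{\sigma_2}\log^\nu n\big).
\end{equation}
The small $o$ holds almost surely on $\cS$, and in ${\rm L}^p(P_\cS)$ for every $p<\min(p_*,q)$. For these $p$, the $W_\lambda$ belong to ${\rm L}^p(P_\cS)$.
\end{Th}

The space $\ker(H-\lambda)$ consists of the vectors $v'-a(v')v/\lambda$ with $Av'=\lambda v'$. For a balanced process $a(v')=0$, and \eqref{expansion} is the expansion of \cite[Theorems 3.5 and 3.6]{Pou}. Under the hypotheses of \cite{J04}, the Gaussian limit and the almost sure asymptotics are known from that article. What is new in Theorems~\ref{small} and~\ref{large} is the convergence of moments.

The last theorem extends to unbalanced processes the estimates on separate projections of \cite[Theorem 3.4]{Pou} and \cite{J25}. For a root $\lambda\neq1$, define $b_n(\lambda)$ by \eqref{bn}, with $\Re\lambda$ in place of $\sigma_2$ and with $\nu+1$ the largest size of a Jordan block for $\lambda$.

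\begin{Th}{\bf(Small and large projections)}\label{proj}
Suppose that there is no trap and that the increments have moments of all orders. Let $\lambda\neq1$ be a root. Then $P_\lambda X_n=O(b_n(\lambda))$ in every ${\rm L}^p(P_\cS)$. If $\Re\lambda>1/2$, then $n^{-A}P_\lambda X_n$ converges almost surely on $\cS$ and in every ${\rm L}^p(P_\cS)$.
\end{Th}

\section{Transition operator}\label{phi}

\subsection{Action of $\Phi$ on negative powers of $u$}

For $r\geq1$, let $f_r=u^{-r}$ on $\{u>0\}$ and $f_r=0$ on $\{u=0\}$. Let $T_L$ be the first time at which $u(U(t))\leq L$.

\begin{Lem}\label{negative}
1- Let $r\geq1$. For all large $L$,
\begin{equation}\label{drift}
\Phi f_r\leq-(r-\tfrac12)f_r\quad\text{on }\{u>L\},
\end{equation}
and, whenever $u(z)>L$,
\begin{equation}\label{return}
E_z\big[e^{(r-1/2)T_L};\,T_L<\infty\big]\leq(L/u(z))^r.
\end{equation}

2- Let $0<\eta<1$ and $g>0$. Then $P_z(N(\log n)<2n)\leq Cn^{-g}$, uniformly over admissible $z$ with $u(z)\geq n^\eta$.
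\end{Lem}

\begin{proof}
{\it 1-} The jumps of $u$ are bounded below. So if $y=u(x)$ is large, every possible jump $\delta$ satisfies $\delta\geq-y/2$, and
$$(y+\delta)^{-r}\leq y^{-r}-r\delta y^{-r-1}+C\delta^2y^{-r-2}.$$
Only dominant draws change $u$. Their total rate is at most $Cy$, and $\Phi u=u$. Hence $\Phi f_r\leq-ry^{-r}+Cy^{-r-1}$, which gives \eqref{drift}. It follows that $e^{(r-1/2)t}f_r(U(t))$, stopped at $T_L$, is a nonnegative supermartingale. Since $0<u(U(T_L))\leq L$ on $\{T_L<\infty\}$, optional stopping gives \eqref{return}.

{\it 2-} Put $m=n^\eta$ and take $r\geq2\max(1,g)/\eta$. Let $T$ be the first time at which $u(U(t))\leq m^{1/2}e^{(1-1/(2r))t}$. For large $n$ we have $T\leq T_L$. The supermartingale above starts below $m^{-r}$ and is at least $m^{-r/2}$ at time $T$. Hence $P_z(T<\infty)\leq m^{-r/2}\leq n^{-g}$.

On $\{T=\infty\}$, we have $\int_0^{\log n}a(X(t))dt\geq cn^{1+\eta/4}$. Now $N$ is a unit Poisson process run with the clock $\int_0^ta(X)$, and a Poisson variable of mean $cn^{1+\eta/4}$ is less than $2n$ with probability $O(e^{-n})$.
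\end{proof}

\subsection{Slow growth of the dominant colours}

Let $\theta_m$ be the first time at which $u(U(t))\geq m$.

\begin{Lem}\label{slow}
Let $\cY$ be $\cU$ or one of the sets $\cU_j$, and let $\beta=\inf_\cY\kappa$. Then $\beta>0$. If $0<h<\beta$ and $r=\lfloor h\rfloor+2$, then for all $z\in\cY$, $m\geq1$ and $t\geq0$,
\begin{equation}\label{slowineq}
P_z\big(0<u(U(t))<m\big)\leq Cm^re^{-ht}.
\end{equation}
In particular, this bounds $P_z(t<\theta_m<\infty)$ and $P_z(\cS,\,\theta_m>t)$.
\end{Lem}

\begin{proof}
Take $L$ as in Lemma~\ref{negative}, and let $F=\{z\in\cY:u(z)\leq L\}$. This set is finite and $f_r$ is bounded on $\cY$. By \eqref{drift}, we have $\Phi f_r\leq-hf_r+C\one_F$ on $\cY\cup\{0\}$. Dynkin's formula gives
\begin{equation}\label{dynkin}
e^{ht}E_zf_r(U(t))\leq f_r(z)+C\sum_{y\in F}\cG(z,y),
\end{equation}
where $\cG(z,y)=\int_0^\infty e^{ht}P_z(U(t)=y)dt$. By Markov's inequality, \eqref{slowineq} follows once $\cG$ is bounded on $\cY\times F$. By \eqref{return}, it is enough that $\cG$ be finite on $F\times F$.

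Let $T$ be the first time, at or after its first jump, at which $U$ is in $F$. For $z,y\in F$, put
$$Q_h(z,y)=E_z[e^{hT};\,T<\infty,\ U(T)=y].$$
If $h<\min_F\chi$, these numbers are finite by \eqref{return}. Summing over the successive sojourns in $F$, we get
\begin{equation}\label{green}
\cG(z,y)=\frac1{\chi(y)-h}\sum_{i\geq0}Q_h^i(z,y).
\end{equation}
So it suffices to show that $Q_h$ has spectral radius less than $1$.

If $h<\beta$, then $h<\min_F\chi$, and $\cG(y,y)\leq1/(\kappa(y)-h)$ for every $y\in F$. By \eqref{green}, the series $\sum_i{\rm tr}\,Q_h^i$ converges. For a nonnegative matrix this forces the spectral radius to be less than $1$.

It remains to prove that $\beta>0$. Take $\cY=\cU$ and $r=2$. Since $E_zu(U(t))=e^tu(z)$, the process reaches $\{u>L\}$ from any $z\in\cU$ with positive probability. By \eqref{return}, it then stays there for ever with positive probability. This proves that $P_z(\cS)>0$, and also that $Q_0$ has spectral radius less than $1$. By dominated convergence, so has $Q_h$ for small $h>0$. For such an $h$, inequality \eqref{dynkin} gives $P_z(U(t)=z)=O(e^{-ht})$. Hence $\kappa\geq h$ on $\cU$.
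\end{proof}

\subsection{Action of $\Phi$ on positive powers}

\begin{Lem}\label{positive}
Let $\eta>0$. Let $(V',\omega)$ be either $(V,\rho)$ or $(V_j,\mu_j)$ for some $j\in B$. For every admissible $x\in V'$,
$$E_x\sup_{t\geq0}\big(e^{-(\omega+\eta)t}|Y(t)|\big)^q\leq C(1+|x|)^q.$$
\end{Lem}

\begin{proof}
The process stays in $V'$. Put $\mu=1$ in the first case and $\mu=\mu_j$ in the second, so that $\mu/2\leq\omega$. The linear form
$$\ell(x)=\int_0^\infty e^{-(\mu+\eta/2)t}\sum_kl_k(e^{tA}x)\,dt$$
on $V'$ has positive coefficients, and $\ell\circ A\leq(\mu+\eta/2)\ell$ on nonnegative vectors. For $y\geq1$ and $y+\delta\geq0$, we have
$$(y+\delta)^q\leq y^q+qy^{q-1}\delta+Cy^{q-2}(\delta^2+|\delta|^q).$$
Hence $\Phi(K+\ell)^q\leq q(\mu+\eta)(K+\ell)^q$ for a large constant $K$. Therefore $\|X(t)\|_q\leq C(1+|x|)e^{(\mu+\eta)t}$.

The drift of $Y$ is $AX-a(X)v=HX=HY$. So $M(t)=Y(t)-x-\int_0^tHY$ is a purely discontinuous martingale, with a jump $w_k-v$ at each draw of colour $k$. We apply the Burkholder--Rosenthal inequality (see \cite{MR}):
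$$E\sup_{t'\leq t}|M(t')|^q\leq CE\langle M\rangle_t^{q/2}+CE\sum_{t'\leq t}|\Delta M(t')|^q.$$
Both $\langle M\rangle_t$ and the compensator of the last sum are at most $C\int_0^ta(X)$. Thus
$$\Big\|\sup_{t'\leq t}|M(t')|\Big\|_q\leq C(1+|x|)e^{(\mu+\eta)t/2}.$$
Summing over integer $t$ shows that $\sup_te^{-(\omega+\eta)t}|M(t)|$ has ${\rm L}^q$ norm at most $C(1+|x|)$. Finally,
$$Y(t)=e^{tH}x+M(t)+\int_0^tHe^{(t-t')H}M(t')\,dt'.$$
All vectors here lie in the $H$-stable space $V'+\R v$, on which the eigenvalues of $H$ have real part at most $\omega$. On this space $\|e^{tH}\|\leq Ce^{(\omega+\eta/2)t}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{moments}, asymptotics of moments}\label{mom}

\subsection{Upper bound on deviations}

\begin{Prop}\label{upper}
Let $0<g<\min(\gamma,q(1-\rho))$. There is $\eta\in(0,1/4)$ such that
$$\Theta=\inf\{n\geq1:\ |Y_k|\leq k^{1-\eta}\text{ for all }k\geq n\}$$
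satisfies $P_\cS(\Theta>n)\leq Cn^{-g}$.
\end{Prop}

\begin{proof}
By a union bound over the intervals $[2^in,2^{i+1}n]$, it suffices to prove that
\begin{equation}\label{block}
P\Big(\cS,\ \max_{k\leq2n}|Y_k|>n^{1-\eta}\Big)\leq Cn^{-g}.
\end{equation}

\noindent$\bullet$ {\it Choice of parameters.} Let $j\in B$. We have $g<q(1-\mu_j)$, and also $g<\beta_j(1-\mu_j)/\mu_j$ if $\mu_j>0$. So we can choose $\alpha_j\in(0,q]$ and then $h_j$ such that
$$\alpha_j(1-\mu_j)>g,\qquad\alpha_j\mu_j<h_j<\beta_j.$$
Put $r_j=\lfloor h_j\rfloor+2$. Take $\eta\in(0,1/4)$ so small that $q(1-\rho-6\eta)>g$ and, for all $j\in B$,
\begin{equation}\label{eta}
\alpha_j(\mu_j+\eta)<h_j,\qquad\alpha_j(1-\mu_j-5\eta)-\eta(r_j+2)>g.
\end{equation}
Let $n$ be large, $m=n^\eta$ and $\theta=\theta_m$. By Lemma~\ref{slow}, $\theta<\infty$ almost surely on $\cS$. We call an event \emph{negligible} if its intersection with $\cS$ has probability $O(n^{-g})$.

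\noindent$\bullet$ {\it Decomposition.} Let $t_1<t_2<\cdots$ be the times of the dominant draws, $\xi_1,\xi_2,\dots$ their increments, and $N_D(t)$ their number up to time $t$. Put $t_0=0$, $\xi_0=X_1$ and $J_{ij}=l_j(\xi_i)$ for $j\in B$. By the branching property, we may construct $X$ as follows. First run the dominant draws. Then, for each pair $(i,j)$ with $J_{ij}>0$, start an independent copy of the process from $J_{ij}e_j$ at time $t_i$.

Let $Y_{ij}$ be the process $Y$ of this copy, with $Y_{ij}=0$ if $J_{ij}=0$. Then
\begin{equation}\label{decomp}
Y(t)=-N_D(t\wedge\theta)v+\sum_{t_i\leq t\wedge\theta}\ \sum_{j\in B}Y_{ij}(t-t_i)+
\begin{cases}U(t)&\text{if }t<\theta,\\ Y'(t-\theta)&\text{if }t\geq\theta,\end{cases}
\end{equation}
where $Y'$ belongs to a copy of the whole process started from $U(\theta)$.

\noindent$\bullet$ {\it Number of draws.} By Lemma~\ref{slow}, the event $\{\theta>\log^2n\}$ is negligible. Before $\theta$, dominant draws occur at rate at most $Cm$. Comparison with a Poisson variable of mean $Cm\log^2n$ shows that $\{N_D(\theta)>m^2\}$ is negligible. By Lemma~\ref{negative} applied at time $\theta$, the event $\{N(\theta+\log n)<2n\}$ is negligible too. Outside it, each $Y_k$ with $k\leq2n$ equals $Y(t)-v$ for some $t\leq\theta+\log n$.

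\noindent$\bullet$ {\it The terms $Y_{ij}$.} For $t_i\leq t\leq\theta+\log n$, the norm of $Y_{ij}(t-t_i)$ is at most
$$K_{ij}=e^{(\mu_j+\eta)(\theta-t_i+\log n)}\sup_{t'\geq0}e^{-(\mu_j+\eta)t'}|Y_{ij}(t')|.$$
Given the dominant draws, the supremum has a moment of order $\alpha_j$ at most $C(1+J_{ij})^{\alpha_j}$, by Lemma~\ref{positive}.

On $\{J_{ij}>0,\ t_i\leq\theta<\infty\}$, the state $X(t_i)$ is accessible and contains colour $j$, so that $U(t_i)\in\cU_j$. By Lemma~\ref{slow} and \eqref{eta},
$$E_z\big[e^{\alpha_j(\mu_j+\eta)\theta_m};\,\theta_m<\infty\big]\leq Cm^{r_j}\qquad(z\in\cU_j).$$
Apply the strong Markov property at $t_i$, and use $E[(1+J_{ij})^{\alpha_j};t_i<\infty]\leq C$. This yields
$$E\big[K_{ij}^{\alpha_j};\ t_i\leq\theta<\infty\big]\leq Cm^{r_j}n^{\alpha_j(\mu_j+\eta)}.$$
By Markov's inequality, a union bound and \eqref{eta}, the event that $K_{ij}>n^{1-4\eta}$ for some $j\in B$ and some $i\leq m^2$ with $t_i\leq\theta$ is negligible.

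\noindent$\bullet$ {\it The term $Y'$.} On $\{\theta<\infty,\ N_D(\theta)\leq m^2\}$, we have $|U(\theta)|\leq Cm+\max_{i\leq m^2}|\xi_i|$. Since $q\geq2$, this bound has a moment of order $q$ at most $Cm^q$. By Lemma~\ref{positive},
$$P\Big(\theta<\infty,\ N_D(\theta)\leq m^2,\ \sup_{t\leq\log n}|Y'(t)|>n^{1-4\eta}\Big)\leq Cn^{-q(1-\rho-6\eta)}.$$

Outside a negligible event, \eqref{decomp} now gives $\max_{k\leq2n}|Y_k|\leq Cm^2n^{1-4\eta}=Cn^{1-2\eta}$. This proves \eqref{block}.
\end{proof}

\subsection{Lower bound on deviations}

\begin{Prop}\label{lower}
If $\gamma<\infty$, then $P\big(\cS,\ u(X_n)\leq n/2\big)\geq n^{-\gamma+o(1)}$.
\end{Prop}

\begin{proof}
Fix $j\in B$ with $\mu=\mu_j>0$, and fix $z\in\cU_j$. The number $\mu$ is the Perron root of an irreducible diagonal block of $A$, indexed by a class $\cC\subset B$ that descends from $j$. Draws in $B$ leave the dominant coordinates unchanged. Hence there is an accessible $x$ with $x^D=z$ and $x^\cC\neq0$.

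The chain visits $x$ at some fixed step with positive probability. From there on, write the process as the sum of two independent copies, $X'$ started from $x-x^\cC$ and $X''$ started from $x^\cC$. The dominant part $U$ depends only on $X'$.

\noindent$\bullet$ {\it The copy $X''$ makes $n$ draws.} Let $\ell$ be a positive Perron eigenform of the block $\cC$, extended by zero. No colour that descends from $\cC$ and lies outside $\cC$ leads back to $\cC$. So, on the states visited by $X''$, we have $\Phi\ell=\mu\ell$ and $\Phi\ell^2\leq2\mu\ell^2+C\ell$. Hence $\ell(X''(t))$ has mean $e^{\mu t}\ell(x)$ and second moment $O(e^{2\mu t})$. By the Paley--Zygmund inequality, it exceeds half its mean with probability at least some $c_0>0$.

Define $T$ by $e^{\mu T}\ell(x)=2K_1n$, where $K_1$ is a constant. If $X''$ makes fewer than $n$ draws by time $T$, then $\ell(X''(T))$ is at most $\ell(x)$ plus a constant times the sum of the norms of its first $n$ increments. This bound has mean $O(n)$. By Markov's inequality, if $K_1$ is large, then $X''$ makes at least $n$ draws by time $T$ with probability at least $c_0/2$. Note that $T=\mu^{-1}\log n+O(1)$.

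\noindent$\bullet$ {\it The dominant part stays small.} Put $T'=T-\log n+K_2$, where $K_2$ is a constant, and $c_1=P_z(\cS)>0$. Since $u(U)$ is a nonnegative submartingale, Doob's inequality gives
$$P_z\Big(\sup_{t\leq T-T'}u(U(t))>n/2\Big)\leq2e^{-K_2}u(z)\leq c_1/2$$
for $K_2$ large. By \eqref{return}, the probability that $u(U)$ exceeds $n/2$ and that $U$ later returns to $z$ is $O(n^{-r})$ for every $r$. The Markov property at time $T'$ gives
$$P_z\Big(\cS,\ \sup_{t\leq T}u(U(t))\leq n/2\Big)\geq\frac{c_1}2\Big(P_z(U(T')=z)-O(n^{-r})\Big).$$

The two events just estimated are independent. When both occur, $X_n$ is reached by time $T$, so that $u(X_n)\leq n/2$. Therefore, for every $r$,
\begin{equation}\label{lowerprecise}
P\big(\cS,\ u(X_n)\leq n/2\big)\geq cP_z(U(T')=z)-O(n^{-r}),
\end{equation}
with $T'=\frac{1-\mu}\mu\log n+O(1)$. By \eqref{kappa}, the right-hand side is $n^{-\kappa(z)(1-\mu)/\mu+o(1)}$ for $r$ large. Optimizing over $j$ and $z$ completes the proof.
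\end{proof}

\subsection{Linearization and end of the proof}\label{linear}

Let $(\cF_n)$ be the filtration of the chain. Put $\Delta_{k+1}=X_{k+1}-E(X_{k+1}|\cF_k)$ and
$$M_n=\sum_{k=2}^n\Delta_k,\qquad G_n=\sum_{k=2}^n(n/k)^H\Delta_k.$$
We have $E(|\Delta_{k+1}|^q|\cF_k)\leq C$. The inequalities of Burkholder and Minkowski, with \eqref{sumsq}, give
\begin{equation}\label{MG}
\|M_n\|_q\leq Cn^{1/2},\qquad\|G_n\|_q\leq Cb_n.
\end{equation}
The drift $AX_k/a(X_k)$ is a convex combination of the vectors $Ew_i$, hence is bounded. So
\begin{equation}\label{crude}
|Y_n|\leq C_0n+|M_n|
\end{equation}
for a constant $C_0$. With $R_k=E(Y_{k+1}|\cF_k)-(1+1/k)^HY_k$, we have the identity
\begin{equation}\label{duhamel}
Y_n=n^HY_1+G_n+\sum_{k=1}^{n-1}\Big(\frac n{k+1}\Big)^HR_k.
\end{equation}

\begin{Prop}\label{domination}
On $\cS$, let $\Xi=1+\sum_{k\geq1}k^{-\rho}|R_k|$. Then
\begin{equation}\label{dom}
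|Y_n-G_n|\leq C\varphi(n)\,\Xi\qquad(n\geq1),
\end{equation}
and $E_\cS\Xi^p<\infty$ for $0<p<\min(p_*,q)$.
\end{Prop}

\begin{proof}
Let $\Xi_n=1+\sum_{k<n}k^{-\rho}|R_k|$. By \eqref{tH} and \eqref{duhamel},
\begin{equation}\label{domn}
|Y_n-G_n|\leq C\varphi(n)\Xi_n,
\end{equation}
which implies \eqref{dom}.

Put $y_k=|Y_k|/k$. On $\cS$ we have $a(X_k)=k+a(Y_k)>0$ and
$$R_k=\Big(\frac1{a(X_k)}-\frac1k\Big)HY_k+O(y_k/k).$$
If $|a(Y_k)|\leq k/2$, the first term is $O(\min(y_k,y_k^2))$. Otherwise $y_k\geq c$, and the same bound holds because $HY_k/a(X_k)=AX_k/a(X_k)-v$ is bounded.

Choose $g$ with $p(1-\rho)<g<\min(\gamma,q(1-\rho))$, and take $\eta$ and $\Theta$ from Proposition~\ref{upper}. Then
\begin{equation}\label{Rk}
|R_k|\leq Cy_k\ \text{ for all }k,\qquad|R_k|\leq Ck^{-1-\eta}|Y_k|\ \text{ for }k\geq\Theta.
\end{equation}
Together with \eqref{domn}, this gives, for $k\geq\Theta$,
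$$\Xi_{k+1}\leq\big(1+Ck^{-1-\eta}(1+\log k)^\nu\big)\Xi_k+Ck^{-\rho-1-\eta}|G_k|.$$
The product of the factors in front of $\Xi_k$ converges. Hence
$$\Xi\leq C\Xi_\Theta+C\sum_{k\geq1}k^{-\rho-1-\eta}|G_k|.$$
The last sum is in ${\rm L}^q$ by \eqref{MG}. By \eqref{crude} and \eqref{Rk}, for every $\delta>0$,
$$\Xi_\Theta\leq C\Theta^{1-\rho}+C\Theta^\delta\sum_{k\geq1}k^{-\rho-1-\delta}|M_k|.$$
The sum here is also in ${\rm L}^q$, since $\rho\geq1/2$. Under $P_\cS$, the variable $\Theta$ has finite moments of all orders less than $g$. So $E_\cS\Theta^{p(1-\rho)}<\infty$. Since $p<q$, H\"older's inequality with $\delta$ small handles the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moments}]
{\it 1-} Take $p'$ with $p<p'<\min(p_*,q)$. Since $\varphi(n)\leq Cb_n$, estimate \eqref{MG} and Proposition~\ref{domination} show that $E_\cS|Y_n/b_n|^{p'}$ is bounded. Uniform integrability of the $p$-th powers follows.

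{\it 2-} If $u(X_n)\leq n/2$, then $u(Y_n)\leq-n/2$, so that $|Y_n|\geq cn$. Proposition~\ref{lower} gives the lower bound.

For the upper bound, take $0<p'<p_*$. By \eqref{crude}, either $|Y_n|\leq2C_0n$ or $|Y_n|\leq2|M_n|$. By Assertion {\it 1-} and \eqref{MG},
$$E_\cS|Y_n|^p\leq Cn^{p-p'}E_\cS|Y_n|^{p'}+CE|M_n|^p\leq n^{p-p'(1-\rho)+o(1)}+Cn^{p/2}.$$
Let $p'$ increase to $p_*$, and note that $p-\gamma\geq p\rho\geq p/2$. Finally, $p-\gamma>p\rho$ when $p>p_*$.
\end{proof}

\section{Proofs of Theorems~\ref{small}, \ref{large} and~\ref{proj}, asymptotics of the process}\label{lim}

We keep the notation of Subsection~\ref{linear}. On $\cS$, both $\Theta$ and $\Xi$ are almost surely finite. In particular $X_n/n\to v$ almost surely on $\cS$.

\begin{proof}[Proof of Theorem~\ref{small}]
$\bullet$ {\it Reduction to $G_n$.} If $\sigma_2=1/2$, then $\varphi(n)=o(b_n)$. By \eqref{dom}, $(Y_n-G_n)/b_n\to0$ almost surely on $\cS$. If $\sigma_2<1/2$, then \eqref{duhamel} gives, for some $\sigma'<1/2$,
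$$n^{-1/2}|Y_n-G_n|\leq Cn^{\sigma'-1/2}+C\sum_{k<n}(k/n)^{1/2-\sigma'}k^{-1/2}|R_k|.$$
This tends to $0$ by dominated convergence, because $\Xi<\infty$.

\noindent$\bullet$ {\it Limit of $G_n$.} Replace $\Delta_{k+1}$ by $\Delta_{k+1}\one_{\{u(X_k)>0\}}$. This does not change $G_n$ on $\cS$. The conditional covariance matrices of the new differences are bounded and converge almost surely to $\Gamma\one_\cS$. Moreover,
\begin{equation}\label{Sigmalim}
\max_{k\leq n}\|(n/k)^H\|=o(b_n),\qquad b_n^{-2}\sum_{k\leq n}(n/k)^H\Gamma(n/k)^{H^{\sf T}}\longrightarrow\Sigma.
\end{equation}
For $\sigma_2<1/2$, the second limit is that of a Riemann sum for $\int_0^1x^{-H}\Gamma x^{-H^{\sf T}}dx$. For $\sigma_2=1/2$, the leading part of $t^H$ is
$$\frac{\log^\nu t}{\nu!}\sum_{\Re\lambda=1/2}t^\lambda(H-\lambda)^\nu\Pi_\lambda.$$
The limit then follows because $\sum_{k\leq n}k^{-1}(n/k)^{{\rm i}y}\log^{2\nu}(n/k)$ is equivalent to $\log^{2\nu+1}n/(2\nu+1)$ for $y=0$, and is $O(\log^{2\nu}n)$ for real $y\neq0$.

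By \eqref{sumsq} and \eqref{Sigmalim}, the sum of the conditional covariances of the terms of $G_n/b_n$ tends almost surely to $\Sigma\one_\cS$. The conditional Lindeberg condition also holds. Indeed, the conditional laws of the $\Delta_k$ are mixtures of bounded translates of the laws of the $w_i$, hence are uniformly square integrable.

We now use the martingale central limit theorem \cite[Corollary 3.1]{HH}. It states that a martingale array with nested filtrations, which satisfies the conditional Lindeberg condition and whose conditional variances converge in probability, converges stably to the corresponding mixture of centered Gaussian laws. Apply it to each linear form of $G_n/b_n$ and restrict to the event $\cS$. This gives the convergence in law. The moments converge by Theorem~\ref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Put $\zeta_1=Y_1$ and $\zeta_k=\Delta_k+R_{k-1}$ for $k\geq2$, so that $Y_n=\sum_{k\leq n}(n/k)^H\zeta_k$. Choose $\sigma'<\sigma_2$ larger than $1/2$, than $\sigma_2-\eta/2$, and than the real part of every eigenvalue $\lambda$ of $H$ with $\Re\lambda<\sigma_2$.

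The series $\sum k^{-\sigma'}\Delta_k$ is an ${\rm L}^2$-bounded martingale, so it converges almost surely. By \eqref{Rk}, \eqref{dom} and \eqref{MG}, the series $\sum k^{-\sigma'}|R_k|$ converges almost surely on $\cS$. Kronecker's lemma then shows that $Z_n=\sum_{k\leq n}\zeta_k$ is $O(n^{\sigma'})$. Summation by parts gives
$$Y_n=Z_n+\sum_{k<n}\Big(\big(\tfrac nk\big)^H-\big(\tfrac n{k+1}\big)^H\Big)Z_k.$$
If $\Re\lambda<\sigma_2$, it follows that $\Pi_\lambda Y_n=O(n^{\sigma'})$.

If $\Re\lambda=\sigma_2$, then $\|(k^{-H}-(k+1)^{-H})\Pi_\lambda\|=O(k^{-\sigma_2-1}\log^\nu k)$. So $n^{-H}\Pi_\lambda Y_n$ converges to some $L_\lambda$ in the range of $\Pi_\lambda$. Put $W_\lambda=(H-\lambda)^\nu L_\lambda$, which belongs to $\ker(H-\lambda)$. Expanding $n^H$ on that range, we get
$$\frac{\nu!\,\Pi_\lambda Y_n}{n^\lambda\log^\nu n}\longrightarrow W_\lambda\qquad\text{almost surely on }\cS.$$
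This proves \eqref{expansion} almost surely. By Theorem~\ref{moments} and Fatou's lemma, $W_\lambda\in{\rm L}^p(P_\cS)$ for all $p<\min(p_*,q)$. The remainder in \eqref{expansion}, divided by $b_n$, is therefore bounded in all these spaces. As it tends to $0$ almost surely, it tends to $0$ in each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{proj}]
Fix $p\geq2$. Norms are taken in ${\rm L}^p(P_\cS)$. Since $\gamma=\infty$ and $q$ is arbitrary, we may apply Proposition~\ref{upper} with $g=4p$.

Put $Z_k=P_\lambda X_k=P_\lambda Y_k$ and $R'_k=E(Z_{k+1}|\cF_k)-(1+1/k)^AZ_k$. On $\cS$, we have $E(Z_{k+1}|\cF_k)=Z_k+AZ_k/a(X_k)$. Thus $|R'_k|\leq C(1+y_k)$ for all $k$, and $|R'_k|\leq Ck^{-1-\eta}|Z_k|$ when $k\geq\Theta$ and $k$ exceeds a suitable constant. By \eqref{crude} and the Cauchy--Schwarz inequality,
$$\|R'_k\|_p\leq Ck^{-1-\eta}\|Z_k\|_p+Ck^{-2}.$$
As in \eqref{duhamel},
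\begin{equation}\label{duhamelA}
Z_n=n^A\Big(Z_1+\sum_{k=2}^nk^{-A}P_\lambda\Delta_k+\sum_{k=1}^{n-1}(k+1)^{-A}R'_k\Big).
\end{equation}
Let $\rho'=\max(\Re\lambda,1/2)$ and $x_n=1+\sum_{k<n}k^{-\rho'+\eta/2}\|R'_k\|_p$. The estimates used for \eqref{MG} and \eqref{domn} give $\|Z_n\|_p\leq Cb_n(\lambda)x_n$. Hence
$$x_{k+1}\leq(1+Ck^{-1-\eta/4})x_k+Ck^{-2},$$
so that $(x_n)$ is bounded. This proves the first assertion.

If $\Re\lambda>1/2$, the first sum in \eqref{duhamelA} is an ${\rm L}^p$-bounded martingale. The second converges absolutely in ${\rm L}^p(P_\cS)$, because $(x_n)$ is bounded. Both therefore converge almost surely on $\cS$ and in ${\rm L}^p(P_\cS)$.
\end{proof}

\section{Remarks and examples}\label{ex}

\subsection{Some remarks}

\noindent{\bf 1- Meaning of $\gamma$.}
If $\gamma\leq q(1-\rho)$, Propositions~\ref{upper} and~\ref{lower} show that
$$P_\cS(|X_n-nv|>\varepsilon n)=n^{-\gamma+o(1)}$$
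for all small $\varepsilon>0$. Since $E_\cS X_n/n\to v$, the lower bound of Theorem~\ref{moments} remains true if $X_n$ is centered at its mean instead of $nv$.

\vskip5pt\noindent{\bf 2- The critical order itself.}
Suppose that $\gamma<\infty$ and that no dominant colour is subject to subtraction. Then $P_z(U(t)=z)=e^{-\chi(z)t}$, and the infima defining $\gamma$ are attained. So \eqref{lowerprecise} gives $P_\cS(|Y_n|\geq cn)\geq cn^{-\gamma}$. If moreover $b_n=n^\rho$, uniform integrability fails at $p=p_*$. For such processes with increments having all moments, Assertion {\it 1-} of Theorem~\ref{moments} holds exactly when $p<p_*$.

\vskip5pt\noindent{\bf 3- Continuous increments.}
Suppose that no dominant colour is subject to subtraction and that all $\mu_j$ vanish, as for an irreducible urn without subtraction. Then condition ii can be dropped, and the theorems hold with $p_*=\infty$. Indeed, the proofs then use ii only to obtain \eqref{slowineq} for one value $h>0$. Now $u(U)$ is nondecreasing, and
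$$\Phi f_2(x)=-f_2(x)\sum_{k\in D}a_kl_k(x)\,E\Big[1-\Big(1+\frac{u(w_k)}{u(x)}\Big)^{-2}\Big].$$
The sum is bounded below by a positive constant on $\{u(X_1)\leq u\leq L\}$. With \eqref{drift}, this gives $\Phi f_2\leq-hf_2$ on $\{u\geq u(X_1)\}$, and \eqref{slowineq} follows.

\vskip5pt\noindent{\bf 4- What is not covered.}
Two boundary cases are left open. One is uniform integrability at $p=p_*$ outside the situation of Remark~2. The other is the order $p=q<p_*$, which is treated for balanced urns in \cite{J25}. Orders above $q$ cannot be expected, since $X_n$ itself need not have such moments. We also have no analogue of the closed formula of \cite{Pou} for the joint moments of the limits, and we do not treat the negative off-diagonal entries allowed in \cite{J25,Des}.

When the dominant root is multiple, the expansion of \cite{Pou} takes place at scale $n$. No question of integrability arises at that scale, because $X_n/n$ is always bounded in ${\rm L}^q$.

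\subsection{Examples}

\noindent{\bf 1- Irreducible urns with two colours.}
Take equal activities. For $w_1=(5,1)$ and $w_2=(1,7)$, we have $\sigma_2=(6-\sqrt2)/(6+\sqrt2)>1/2$, and \eqref{expansion} holds in every ${\rm L}^p$. For $w_1=(2,1)$ and $w_2=(1,3)$, we have $\sigma_2=(5-\sqrt5)/(5+\sqrt5)<1/2$, and all moments converge to the Gaussian ones. Neither urn is balanced in expectation.

\vskip5pt\noindent{\bf 2- Triangular urns.}
Take equal activities, $w_1=(\alpha,\alpha')$ and $w_2=(0,\delta)$, with $\alpha>\delta>0$ and $\alpha'\geq0$. Start from $X_1=(x,y)$ with $x,y>0$. The normalized activities are $1/\alpha$. We find $B=\{2\}$, $\mu_2=\sigma_2=\delta/\alpha$ and $\beta_2=x/\alpha$, so that
$$\gamma=x\Big(\frac1\delta-\frac1\alpha\Big),\qquad
p_*=\begin{cases}x/\delta&\text{if }\alpha\leq2\delta,\\ 2\gamma&\text{if }\alpha\geq2\delta.\end{cases}$$
The limit laws of these urns are studied in \cite{J06}.

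For instance, let $w_1=(3,1)$ and $w_2=(0,1)$, so that $v=(2,1)$. The vector $(X_n-nv)/\sqrt n$ has the same Gaussian limit for all $x,y>0$. If $x=2$, then $p_*=8/3$ and the normalized covariance matrix converges. If $x=1$, then $p_*=4/3$. The normalized mean still tends to $0$, but $E|X_n-EX_n|^2=n^{4/3+o(1)}$. Thus the hypotheses of the central limit theorem of \cite{J04} do not even ensure a variance of order $n$.

\vskip5pt\noindent{\bf 3- An urn with subtraction.}
Let $w_1=(1,0)$ with probability $\pi\in(1/2,1)$ and $w_1=(-1,0)$ otherwise, and let $w_2=(0,1)$. Take $a_1=1/(2\pi-1)$ and $a_2=\mu\in(0,1)$, and start with at least one ball of each colour. Then $U$ is a linear birth and death process with growth rate $1$. Started from one ball, it consists of one ball at time $t$ with probability asymptotic to $ce^{-t}$. All its nonzero states communicate, so $\kappa\equiv1$ and $\gamma=(1-\mu)/\mu$. Here the critical order does not depend on the initial composition, because the surplus balls of the first colour can die out at a fixed cost.

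\end{document}
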